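\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\per}{\operatorname{per}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\title{A Short Proof that the Permanent of $(\pm1)$-Matrices\\ Takes Many Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof that the permanent takes at least $(n/(k2^k))^k$ values on $k\times n$ matrices with $\pm1$ entries. This implies both lower bounds of Ingram and Razborov, and the exponent of $n$ is optimal.
\end{abstract}

\section{Introduction}

For $k\leq n$, the \textbf{permanent} of a $k\times n$ matrix $A=(a_{ij})$ is
\[
\per(A)=\sum_{\sigma}\prod_{i=1}^k a_{i\sigma(i)},
\]
where $\sigma$ runs over the injections from $\{1,\dots,k\}$ to $\{1,\dots,n\}$. Let $r_{k,n}$ be the number of values it takes on $k\times n$ matrices with $\pm1$ entries, and let $r_n=r_{n,n}$.

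Permanents of such matrices have been studied for decades, see e.g.\ \cite{Wang,Wanless}, but for a long time little was known about $r_n$ beyond Kr\"auter's bound $r_n\geq n+1$ \cite{Krauter}. Ingram and Razborov \cite[Theorems 1 and 2]{IR} proved that for every $k\geq1$ there is $\epsilon_k>0$ such that
\begin{equation}\label{eq:IR1}
r_{k+1,n}\geq\epsilon_kn^{k-2}\qquad(n\geq k+1),
\end{equation}
and, by estimating $\epsilon_k$, that
\begin{equation}\label{eq:IR2}
r_n\geq n^{\Omega(\log n/\log\log n)}.
\end{equation}
Their plan is to find a large proper generalized arithmetic progression in the range. Its steps are permanental minors, regarded as polynomials in $n$, and properness requires a lower bound on the rank of these polynomials together with an upper bound on their coefficients.

Hunter, Kwan and Sauermann \cite{HKS} then improved \eqref{eq:IR2} to $r_n\geq e^{cn}$. They deduce this from an anticoncentration theorem for random square matrices, proved by a recursion that rests on an inequality of Kesten. Their result does not address \eqref{eq:IR1}.

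\medskip
This note proves stronger forms of \eqref{eq:IR1} and \eqref{eq:IR2} with one exact formula. We keep the plan of \cite{IR}, but build the matrices from halves of the cube $\{\pm1\}^k$. All unwanted terms then cancel, and the permanent becomes a number written in a mixed radix whose digits we choose freely. No rank computation, coefficient estimate or probability is needed. The tools are classical: the logarithmic form of the Binet--Minc formula \cite{Minc} and the orthogonality of the characters of the cube. The proof is self-contained.

\section{Notation and the main results}

\begin{itemize}
\item $[k]$ is the set $\{1,\dots,k\}$.
\item $(N)_s=N(N-1)\cdots(N-s+1)$, with $(N)_0=1$.
\item $\Omega_{k,n}$ is the set of $k\times n$ matrices with $\pm1$ entries.
\item $v_S=\prod_{i\in S}v_i$ for $v=(v_1,\dots,v_k)$ and $S\subseteq[k]$.
\end{itemize}

\begin{theorem}\label{thm:main}
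For all $1\leq k\leq n$,
\[
r_{k,n}\geq\left(\frac{n}{k2^k}\right)^k.
\]
\end{theorem}

Applied with $k+1$ rows, this gives \eqref{eq:IR1} with $\epsilon_k=((k+1)2^{k+1})^{-k-1}$, and even with $n^{k+1}$ in place of $n^{k-2}$. The exponent cannot be raised further: a sum of $(n)_k$ signs has at most $(n)_k+1$ possible values, so $r_{k,n}=\Theta(n^k)$ for each fixed $k$.

In Section \ref{sec:asymptotics} we choose $k$ and obtain the following strengthening of \eqref{eq:IR2}.

\begin{theorem}\label{thm:square}
$r_n\geq n^{(1/4-o(1))\log_2n}$.
\end{theorem}

For square matrices, a second short construction recovers the exponential growth established in \cite{HKS}, with an explicit constant. It is given in Section \ref{sec:exponential} and plays no part in the proofs of Theorems \ref{thm:main} and \ref{thm:square}.

\begin{theorem}\label{thm:exp}
$r_n\geq2^{\lfloor n/8\rfloor}$ for all $n\geq1$.
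\end{theorem}

\section{Preliminaries}

\subsection{Digits}

We use the uniqueness of positional notation in the following form.

\begin{lemma}\label{lem:digits}
Let $m$ be a positive integer, and let $w_1,\dots,w_k$ be non-zero reals with $|w_j|\geq(m+1)|w_{j+1}|$ for $1\leq j<k$. Then the sums $\sum_jx_jw_j$, where $x\in\{0,\dots,m\}^k$, are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ first differ in position $j$. This position contributes at least $|w_j|$, in absolute value, to the difference of the two sums. The later ones contribute at most $\sum_{i>j}m|w_i|\leq\sum_{i>j}(|w_{i-1}|-|w_i|)<|w_j|$.
\end{proof}

\subsection{Permanents}

We compute in the commutative ring $\mathbb Q[y_1,\dots,y_k]/(y_1^2,\dots,y_k^2)$, whose basis consists of the monomials $y_S$. It is a standard setting for permanents, see e.g.\ \cite{FM}. For a matrix $A$ with $k$ rows, put
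\[
F(A)=\prod_{c}(1+c_1y_1+\dots+c_ky_k),
\]
with one factor for each column $c$ of $A$. To obtain $y_{[k]}$ from this product one must take $y_1,\dots,y_k$ from distinct factors. Hence $\per(A)$ is the coefficient of $y_{[k]}$ in $F(A)$. Placing matrices side by side multiplies their values of $F$.

\section{Proof of Theorem \ref{thm:main}}

For $j\in[k]$ and $\varepsilon=\pm1$, let $H_j^\varepsilon$ be the $k\times2^{k-1}$ matrix whose columns are all the vectors $c\in\{\pm1\}^k$ with $c_1\cdots c_j=\varepsilon$.

\begin{lemma}[main]\label{lem:main}
$F(H_j^\varepsilon)=1+\varepsilon\gamma_jy_{[j]}$, where $\gamma_j=(-1)^{j-1}(j-1)!\,2^{k-1}$.
\end{lemma}

We first deduce the theorem. Let $m=\lfloor n/(k2^k)\rfloor$. It suffices to exhibit $(m+1)^k$ different permanents, and we may assume $m\geq1$. Put
\[
N=n-2^{k-1}km,\qquad\text{so that}\quad N\geq2^{k-1}km.
\]
Given $x\in\{0,\dots,m\}^k$, form $A_x\in\Omega_{k,n}$ by placing side by side $x_j$ copies of $H_j^{+1}$ and $m-x_j$ copies of $H_j^{-1}$ for every $j\in[k]$, followed by $N$ columns of ones.

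Every $y_{[j]}$ contains $y_1$, so the product of any two of these monomials is zero. Lemma \ref{lem:main} therefore gives
\[
F(A_x)=\Bigl(1+\sum_{j=1}^k(2x_j-m)\gamma_jy_{[j]}\Bigr)(1+y_1+\dots+y_k)^N.
\]
The coefficient of $y_S$ in the second factor is $(N)_{|S|}$. Taking the coefficient of $y_{[k]}$, we get
\begin{equation}\label{eq:formula}
\per(A_x)=(N)_k+\sum_{j=1}^k(2x_j-m)w_j,\qquad\text{where }w_j=\gamma_j\,(N)_{k-j}.
\end{equation}
The $w_j$ are non-zero since $N\geq k$. If $1\leq j<k$, then $k\geq2$, so $N\geq2km$ and
\[
\frac{|w_j|}{|w_{j+1}|}=\frac{N-k+j+1}{j}\geq1+\frac{N-k}{k}\geq m+1.
\]
By Lemma \ref{lem:digits}, the $(m+1)^k$ numbers \eqref{eq:formula} are distinct. This proves Theorem \ref{thm:main}, given Lemma \ref{lem:main}.

\subsection{Proof of the main lemma}

Elements of our ring without constant term are nilpotent. So the power series for $\log(1+u)$ and $\exp(u)$ are finite sums at such elements, and they obey the usual rules. For $u=c_1y_1+\dots+c_ky_k$ we have $u^s=s!\sum_{|S|=s}c_Sy_S$, whence
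\begin{equation}\label{eq:log}
\log(1+u)=\sum_{\emptyset\neq S\subseteq[k]}(-1)^{|S|-1}(|S|-1)!\,c_Sy_S.
\end{equation}
The sum of $c_T$ over the whole cube is zero unless $T=\emptyset$. For non-empty $S$, the sum of $c_S$ over the columns of $H_j^\varepsilon$ is therefore
\[
\sum_{c\in\{\pm1\}^k}\frac{1+\varepsilon c_{[j]}}{2}\,c_S=
\begin{cases}\varepsilon2^{k-1}&\text{if }S=[j],\\0&\text{otherwise.}\end{cases}
\]
Summing \eqref{eq:log} over these columns gives $\log F(H_j^\varepsilon)=\varepsilon\gamma_jy_{[j]}$. Exponentiating and using $y_{[j]}^2=0$ finishes the proof. \qed

\section{Asymptotics}\label{sec:asymptotics}

Appending $n-k$ rows of ones to a $k\times n$ matrix multiplies its permanent by $(n-k)!$. Thus $r_n\geq r_{k,n}$, as observed in \cite{IR}. For $n\geq4$, take $k=\lfloor\frac12\log_2n\rfloor$. Then $2^k\leq\sqrt n$, and Theorem \ref{thm:main} gives
\[
r_n\geq(\sqrt n/k)^k=n^{(1/4-o(1))\log_2n}.
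\]
This is Theorem \ref{thm:square}, and both results of \cite{IR} are now proved.

\section{An exponential bound}\label{sec:exponential}

To prove Theorem \ref{thm:exp} we vary a single row, as in \cite{IR}, but arrange the $-1$ entries of the other rows along a path. We need two classical facts.

The first is the rook expansion (see \cite{Riordan}). View the $-1$ entries of $A\in\Omega_{\ell,\ell}$ as the edges of a bipartite graph on the rows and columns. Let $\mu_A(t)=\sum_Mt^{|M|}$, summed over the matchings $M$ of this graph. Write each entry $-1$ as $1-2$ and expand the permanent. A matching with $i$ edges extends to $(\ell-i)!$ permutations, so
\[
\per(A)=\Lambda_\ell(\mu_A),\qquad\text{where $\Lambda_\ell$ is linear and }\Lambda_\ell(t^i)=(-2)^i(\ell-i)!\quad(0\leq i\leq\ell).
\]

The second is d'Ocagne's identity for Fibonacci polynomials. Let $f_s(t)$ count, in the same way, the matchings of a path with $s$ vertices. Then $f_0=f_1=1$ and $f_s=f_{s-1}+tf_{s-2}$, and
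\begin{equation}\label{eq:fib}
f_af_b-f_{a+1}f_{b-1}=(-1)^at^{a+1}f_{b-a-2}\qquad(0\leq a\leq b-2).
\end{equation}
For $a=0$ this is the recurrence. For $a\geq1$, expanding $f_b$ and $f_{a+1}$ turns the left side into $-t(f_{a-1}f_{b-1}-f_af_{b-2})$, and induction applies.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We may assume $n\geq8$. Let $q=\lfloor n/4\rfloor$, and choose $B\in\Omega_{n-1,n}$ whose $-1$ entries form a path with $2q$ vertices. For $0\leq a<q$, the vertices in positions $a+1$ and $2q-a$ of the path have opposite parity, so exactly one of them is a column. Call it column $a$. Deleting it leaves paths with $a$ and $2q-1-a$ vertices, so the remaining square matrix has permanent $p_a=\Lambda_{n-1}(f_af_{2q-1-a})$. By \eqref{eq:fib}, for $0\leq a\leq q-2$,
\[
d_a:=p_{a+1}-p_a=2^{a+1}g_a,\qquad\text{where }g_a=\Lambda_{n-2-a}(f_{2q-3-2a}).
\]
Here $g_a$ is the permanent of a $(\pm1)$-matrix of order $\ell=n-2-a$ with exactly $e=2q-4-2a$ negative entries. Each entry occurs in $(\ell-1)!$ of the $\ell!$ terms of the permanent, and $\ell-2e=n-4q+6+3a\geq6$. Hence
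\[
6(\ell-1)!\leq\ell!-2e(\ell-1)!\leq g_a\leq\ell!.
\]
It follows that every $d_a$ is positive, and that $g_a\geq6g_{a+1}$ and $d_a\geq3d_{a+1}$ for $a<q-2$.

Now add a row to $B$. For each even $a\leq q-2$, give it the entries $(1,-1)$ or $(-1,1)$ in columns $a$ and $a+1$, and put ones elsewhere. Expanding along this row, we find that the permanent is a constant plus $\sum_{a\text{ even}}\pm d_a$, with all $\lfloor q/2\rfloor=\lfloor n/8\rfloor$ signs chosen freely. By Lemma \ref{lem:digits} with $m=1$, these values are distinct.
\end{proof}

\section{Open Questions}

Theorem \ref{thm:main} determines the order of $r_{k,n}$ for fixed $k$, but its dependence on $k$ suffers from the width $2^{k-1}$ of the blocks.

\begin{problem}
Is there an absolute constant $c>0$ such that $r_{k,n}\geq(cn)^k$ for all $1\leq k\leq n$?
\end{problem}

Both constructions have a single free row (switching between $H_j^{+1}$ and $H_j^{-1}$ amounts to negating the first row of the block). A family of this kind has at most $2^n$ members, so it cannot settle even the following weaker question.

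\begin{problem}
Does $r_n^{1/n}$ tend to infinity?
\end{problem}

\begin{thebibliography}{9}

\bibitem{FM}
P. Feinsilver and J. McSorley, \emph{Zeons, permanents, the Johnson scheme, and generalized derangements}, arXiv:1710.00788.

\bibitem{HKS}
Z. Hunter, M. Kwan and L. Sauermann, \emph{Exponential anticoncentration of the permanent}, arXiv:2509.22577 (2025).

\bibitem{IR}
D. Ingram and A. Razborov, \emph{On the range of the permanent of $(\pm1)$-matrices}, Linear Algebra Appl. 743 (2026), 271--285. Statements and numbering are quoted from arXiv:2507.09433.

\bibitem{Krauter}
A. R. Kr\"auter, \emph{Permanents of $(1,-1)$-matrices}, Proceedings of the Topology and Geometry Research Center 4 (1993), 151--204.

\bibitem{Minc}
H. Minc, \emph{Evaluation of permanents}, Proc. Edinburgh Math. Soc. 22 (1979), 27--32.

\bibitem{Riordan}
J. Riordan, \emph{An Introduction to Combinatorial Analysis}, Wiley, New York, 1958.

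\bibitem{Wang}
E. T. H. Wang, \emph{On permanents of $(1,-1)$-matrices}, Israel J. Math. 18 (1974), 353--361.

\bibitem{Wanless}
I. M. Wanless, \emph{Permanents of matrices of signed ones}, Linear Multilinear Algebra 53 (2005), 427--433.

\end{thebibliography}

\end{document}
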